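\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PIVn}[1]{\mathrm{P}_4^{#1}}

\title{On the classification of matrix Painlev\'e-4 systems: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bobrova--Sokolov classification of matrix Painlev\'e-4 systems that satisfy the Painlev\'e--Kovalevskaya test. It uses the symmetric form of the system and a differential operator that preserves a left ideal of matrix power series.
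\end{abstract}

\section{Introduction}

A scalar Painlev\'e equation may have several inequivalent matrix analogs. They can be detected by the matrix Painlev\'e--Kovalevskaya test of Balandin and Sokolov \cite{BaS}. Adler and Sokolov \cite{AS} found three versions of the second Painlev\'e equation in this way. For the fourth equation, Bobrova and Sokolov \cite{BS1} studied the systems
\begin{equation}\label{sys}
\left\{
\begin{array}{lcl}
u' &=& -u^2+2uv+\alpha[u,v]-2zu+b_1u+ub_2+b_3v+vb_4+b_5,\\[2mm]
v' &=& -v^2+2vu+\beta[v,u]+2zv+c_1v+vc_2+c_3u+uc_4+c_5,
\end{array}
\right.
\end{equation}
with $\alpha,\beta\in\mathbb C$ and $b_i,c_i\in\Mat_n(\mathbb C)$. Throughout, numbers are identified with scalar matrices.

The test deals with the formal solutions
\begin{equation}\label{ser}
u=\frac pt+x_0+x_1t+\cdots,\qquad v=\frac qt+y_0+y_1t+\cdots,\qquad t=z-z_0.
\end{equation}
The family of solutions whose residues $(p,q)\ne(0,0)$ lie in a given orbit of simultaneous conjugation is called a \emph{maximal solution} if it contains $2n^2$ arbitrary constants, including $z_0$. In \cite{BS1} the homogeneous quadratic part of \eqref{sys} is required to have three maximal solutions, and each of them must extend to a maximal solution of \eqref{sys}. We need only the outcome of these requirements. So we say that \eqref{sys} \emph{satisfies the test} if it has three different maximal solutions.

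The equivalence transformations are those used in \cite{BS1}. They are the maps
\begin{equation}\label{inv}
(u,v)\mapsto(v,u),\qquad (u,v)\mapsto(u^T,v^T),\qquad (u,v)\mapsto(-u,\,v-u-2z),
\end{equation}
the scaling that reverses the signs at $2z$ and the translation (see Sections 1 and 3.2 of \cite{BS1})
\begin{equation}\label{scal}
(z,u,v)\mapsto(-iz,iu,iv),\qquad z\mapsto z+\mathrm{const},
\end{equation}
and, for constant matrices $K$, $S_1$, $S_2$, the maps
\begin{equation}\label{conj}
u\mapsto e^{zK}(u+S_1)e^{-zK},\qquad v\mapsto e^{zK}(v+S_2)e^{-zK}.
\end{equation}
For $K=0$ we call \eqref{conj} a \emph{shift}. Our aim is to prove the main result of \cite{BS1}.

\begin{theorem}[Bobrova--Sokolov]\label{main}
If a system \eqref{sys} satisfies the test, then transformations \eqref{inv}--\eqref{conj} bring it to one of the forms
\begin{align}
\tag*{$\PIVn0$}
&\left\{\begin{array}{lcl}
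u'&=&-u^2+uv+vu-2zu+hu+\gamma_1,\\[1mm]
v'&=&-v^2+vu+uv+2zv-vh+\gamma_2,
\end{array}\right.\\[2mm]
\tag*{$\PIVn1$}
&\left\{\begin{array}{lcl}
u'&=&-u^2+2uv-2zu+h,\\[1mm]
v'&=&-v^2+2uv+2zv+h+\gamma,
\end{array}\right.\\[2mm]
\tag*{$\PIVn2$}
&\left\{\begin{array}{lcl}
u'&=&-u^2+2uv-2zu+h_2,\\[1mm]
v'&=&-v^2+3uv-vu+2zv+h_1u+2h_2+\gamma,
\end{array}\right.
\end{align}
where $\gamma,\gamma_i\in\mathbb C$, the matrices $h,h_i$ are constant, and $[h_2,h_1]=-2h_1$.
\end{theorem}

The only earlier proof known to us is the original one. It classifies all pairs of residues, computes their resonances, and solves the recurrence for \eqref{ser} block by block. In two of the three cases only the result of this last calculation is printed. We replace these steps by three arguments.
\begin{itemize}
\item The residues are simultaneously triangular, and maximality leaves one non-zero diagonal position. No other residues have to be classified (Section \ref{sec:hom}).
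\item The compatibility condition for $x_2,y_2$ is obtained by applying one differential operator twice, without computing $x_1,y_1$. The same identity gives both $\PIVn1$ and $\PIVn2$ (Lemma \ref{lem:one}).
\item The remaining numerical conditions come from the case $n=1$ (Section \ref{sec:scalar}).
\end{itemize}
All calculations are given in the text. Apart from linear algebra, we use only Lie's theorem: a solvable Lie algebra of complex matrices is upper triangular in some basis. Like the original statement, Theorem \ref{main} gives necessary conditions, and we do not discuss the converse. Lax pairs for the three systems can be found in \cite{BS2}.

Several ingredients are borrowed. The count of constants and the use of an arbitrary rank one residue to show that a coefficient is scalar come from \cite{BaS,AS,BS1}. The idea of commuting the residue equations with $p$ and $q$, and the fact that $p,q,[p,q]$ span a Lie algebra, are from \cite{BS1}. The symmetric form of $\mathrm P_4$ is classical \cite{VS,A,N}, and a non-commutative version appears in \cite{BRRS}. The substitutions in Lemma \ref{lem:one} are modelled on the regular coordinates near a pole in Okamoto's space of initial conditions \cite{O}.

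\section{The test for the homogeneous part}\label{sec:hom}

From now on we allow $b_5$ and $c_5$ to be polynomials in $z$ of degree at most one, so that the class \eqref{sys} is closed under shifts. Put
\[
(f_1,f_2,f_3)=(u,\,-v,\,v-u-2z),\qquad
\kappa=(\kappa_1,\kappa_2,\kappa_3)=(\alpha+1,\,\beta+1,\,-\alpha-\beta-2).
\]
Then $\sum f_i=-2z$ and $\sum\kappa_i=0$. With indices modulo 3 and $\{a,b\}=ab+ba$, the system reads
\[
f_i'=\tfrac12\{f_i,\,f_{i-1}-f_{i+1}\}+\kappa_i[f_{i+1},f_i]+(\text{terms containing } b_j,\,c_j).
\]
Hence the cyclic permutations of the $f_i$, namely
\begin{equation}\label{cyc}
(u,v)\mapsto(v-u-2z,\,-u),\qquad (u,v)\mapsto(-v,\,u-v+2z),
\end{equation}
preserve the class. The first of them is a composition of two maps \eqref{inv}, and the second is its square. The three maps \eqref{inv} act on $\kappa$ as $\kappa_1\leftrightarrow\kappa_2$, $\kappa\mapsto-\kappa$ and $\kappa_2\leftrightarrow\kappa_3$. Transformations \eqref{inv}, \eqref{scal} and shifts are invertible affine changes of $z_0$ and of the coefficients of \eqref{ser}, so they preserve maximality. For $n=1$ the system does not depend on $\kappa$, and we may take $\kappa=0$.

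The residues $(p_1,p_2,p_3)=(p,-q,q-p)$ of the $f_i$ satisfy
\begin{equation}\label{res}
-p_i=\tfrac12\{p_i,\,p_{i-1}-p_{i+1}\}+\kappa_iC,\qquad C=[p,q]=[p_{i+1},p_i].
\end{equation}
The other coefficients are found from the recurrence
\begin{equation}\label{rec}
(k-\cL)(x_k,y_k)=F_k,\qquad k\ge0.
\end{equation}
Here the operator $\cL$ on $\Mat_n\oplus\Mat_n$ is the differential at $(p,q)$ of the part of \eqref{sys} quadratic in $u,v$. The components of $F_k$ are non-commutative polynomials in $z_0$, the coefficients of the system and the earlier coefficients of the series.

By Euler's identity, $\cL(p,q)=-2(p,q)$. Differentiating \eqref{res} along the orbit $\cO$ of $(p,q)$ shows that $\cL=-1$ on the tangent space to $\cO$. The number of arbitrary constants is therefore at most
\[
1+\dim\cO+\sum_{k\ge0}\dim\ker(\cL-k)\ \le\ \sum_{k\ge-2}\dim\ker(\cL-k)\ \le\ 2n^2 .
\]
Thus maximality amounts to two conditions:
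\begin{itemize}
\item[(M1)] $\cL$ is diagonalizable, its eigenvalues $-2$ and $-1$ have multiplicities $1$ and $\dim\cO$, and the others are non-negative integers;
\item[(M2)] each equation \eqref{rec} is solvable for all $z_0$, all $(p,q)\in\cO$ and all solutions of the preceding equations.
\end{itemize}

\subsection{Equations for the residues}

\begin{proposition}\label{prop:res}
Any solution $p,q$ of \eqref{res} is upper triangular in some basis. If $C\neq0$, then there are triples $l\ne r$ in $\mathbb C^3$ such that
\begin{equation}\label{lr}
p_iC=l_iC,\qquad Cp_i=r_iC,\qquad (1+\kappa_i)\,l_i+(1-\kappa_i)\,r_i=0 .
\end{equation}
\end{proposition}

\begin{proof}
Commuting matrices are simultaneously triangular, so let $C\ne0$. Put $T_i=[p_i,C]$. Commute the $i$-th equation \eqref{res} with $p_i$, and the first one also with $p_2$. This gives
\[
\{p_i,C\}=-\kappa_iT_i,\qquad C=-\{p_3,C\}-\kappa_1T_2=\kappa_3T_3-\kappa_1T_2 .
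\]
In particular, $\kappa\ne0$. Since $\sum p_i=0$, we have $\sum T_i=0$ and $\sum\kappa_iT_i=0$. These relations are independent because $\sum\kappa_i=0$. So the $T_i$ span a space of dimension at most one, which contains $C$ and must be $\mathbb C\,C$. This proves \eqref{lr}, and $l\ne r$ because some $T_i$ is non-zero. The span of $p,q,C$ is a solvable Lie algebra, and Lie's theorem applies.
\end{proof}

\subsection{Types of maximal solutions}

Consider a maximal solution and take $p,q$ upper triangular. At each diagonal position, the entries of $(p_1,p_2,p_3)$ solve the scalar equations \eqref{res}. Hence they form the zero triple or one of
\[
e_1=(0,-1,1),\qquad e_2=(1,0,-1),\qquad e_3=(-1,1,0).
\]
The operator $\cL$ is built from left and right multiplications by $p$ and $q$. Their strictly upper triangular parts send a matrix unit $E_{ab}$ to a combination of units with larger $b-a$. Deleting these parts therefore does not change the characteristic polynomial of $\cL$. After the deletion, each non-zero diagonal position $a$ gives an eigenvector $(p_{aa}E_{aa},q_{aa}E_{aa})$ with eigenvalue $-2$, and $\cL=0$ if there is no such position. By (M1), \emph{exactly one diagonal position is non-zero}. If it carries $e_j$, that is, if $(\tr p_1,\tr p_2,\tr p_3)=e_j$, we say that the solution has \emph{type} $j$. (In \cite{BS1} the types are numbered in the opposite order.)

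\begin{proposition}\label{prop:types}
For a maximal solution of type $1$, one of the following holds:
\begin{itemize}
\item[\rm i)] $\kappa_1\in\{0,\pm1\}$, and $(p,q)$ is conjugate to $(0,E_{11})$;
\item[\rm ii)] $\kappa=(-2,1,1)$, and $(p,q)$ is conjugate to $(E_{21},E_{11})$;
\item[\rm iii)] $\kappa=(2,-1,-1)$, and $(p,q)$ is conjugate to $(E_{12},E_{11})$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Equations \eqref{res} can be written as
\[
p\,(1-p+2q)=(1-\kappa_1)\,C,\qquad q\,(1-q+2p)=(\kappa_2-1)\,C .
\]
The triangular matrix $1-p+2q$ has diagonal entries $1$ and $3$, so it is invertible.

Let $C=0$. Then $p=0$, and $q$ is a projector of rank one, so $\dim\cO=2n-2$. The operator $\cL$ is block triangular, with diagonal blocks
\[
X\mapsto(1+\kappa_1)Xq+(1-\kappa_1)qX,\qquad Y\mapsto-qY-Yq .
\]
The second block already has the eigenvalues $-2$ and $-1$ with multiplicities $1$ and $2n-2$. By (M1), the eigenvalues $1\pm\kappa_1$ of the first block are non-negative integers. This is case i).

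Let $C\ne0$. The triples $l$ and $r$ are joint eigenvalues of the triangular matrices $p_i$, so they occur on the diagonal. Hence one of them is $0$ and the other is $e_1$. Suppose $l=0$. Then \eqref{lr} gives $\kappa=(-2,1,1)$ and
\[
C(1-p+2q)=3C=p\,(1-p+2q).
\]
So $p=C$, whence $qp=0$, $pq=p\ne0$ and $q^2=q$. As $\tr q=1$, this is case ii). The case $r=0$ is its transpose iii).
\end{proof}

By cyclic symmetry, the same holds for types 2 and 3. In particular, a given system has at most one maximal solution of each type. A system that satisfies the test thus has one of each type, and at most one of the three has non-commuting residues. Moreover, either all $\kappa_i$ lie in $\{0,\pm1\}$, or $\kappa$ is a permutation of $\pm(1,1,-2)$. Using \eqref{inv} and \eqref{scal}, we may assume that
\begin{equation}\label{three}
\kappa=(0,0,0),\qquad \kappa=(1,-1,0)\qquad\text{or}\qquad\kappa=(1,1,-2).
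\end{equation}
The orbits of these triples are the thirteen points $(\alpha,\beta)$ of \cite{BS1}.

\section{Inhomogeneous systems}\label{sec:inhom}

We use the notation
\[
m=b_2+c_1,\qquad \tilde m=b_1+c_2,\qquad \eps=m+\tilde m=b_1+b_2+c_1+c_2 .
\]

\subsection{Resonance conditions for solutions of type 1}

In this subsection the system satisfies the test and $\kappa_1\in\{0,1\}$. We write $\lambda$ for the factor $2z$ in \eqref{sys} and also allow $\lambda=-2z$. The results can then be applied to type 2 by the \emph{interchange}
\[
u\leftrightarrow v,\qquad b_i\leftrightarrow c_i,\qquad \kappa_1\leftrightarrow\kappa_2,\qquad\lambda\mapsto-\lambda .
\]

By Proposition \ref{prop:types}, in a solution of type 1 the series $u$ has no pole, and the residue of $v$ is an arbitrary rank one projector $P$. Put
\[
Q=1-P,\qquad x=x_0=u(z_0),\qquad y=Qy_0Q .
\]
If $QMP=0$ for all $P$, then every non-zero vector is an eigenvector of $M$, so $M$ is scalar. The same is true if $PMQ=0$ for all $P$.

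The second equation \eqref{sys} is a Riccati equation whose coefficients have no pole:
\begin{equation}\label{ric}
\begin{gathered}
v'=-v^2+Av+vB+R,\\
A=(1-\kappa_2)u+c_1,\qquad B=(1+\kappa_2)u+c_2+\lambda,\qquad R=c_3u+uc_4+c_5 .
\end{gathered}
\end{equation}
The terms with $t^{-1}$ in the two equations give \eqref{rec} for $k=0$:
\begin{equation}\label{k0}
\big((1+\kappa_1)x+b_3\big)P+P\big((1-\kappa_1)x+b_4\big)=0,\qquad Py_0+y_0P=A(z_0)P+PB(z_0).
\end{equation}
The second relation determines $y_0P$ and $Py_0$, and restricts neither $x$ nor $y$. By (M2), any $x$ satisfying the first relation, together with any $y=QyQ$, occurs in a formal solution.

\begin{lemma}\label{lem:zero}
Let $\kappa_1=0$. Then a shift of $u$ removes the terms $b_3v+vb_4$. If $b_3=b_4=0$, then $m$ and $b_5$ are scalar.
\end{lemma}

\begin{proof}
A shift of $u$ adds the same matrix to $b_3$ and $b_4$, so we can arrange $b_3=-b_4=d$. Then \eqref{k0} gives $QxP=-QdP$. Multiply the terms with $t^0$ in the first equation \eqref{sys} by $Q$ on the left and by $P$ on the right. The coefficient $x_1$ cancels, and at $z=z_0$ we get
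\begin{equation}\label{k1}
Q\big((x+d)y_0+y_0(x-d)-x^2-\lambda x+b_1x+xb_2+b_5\big)P=0 .
\end{equation}
The only term that depends on $y$ is $y(x-d)P=-2ydP$. Hence $QdP=0$ for all $P$. So $d$ is scalar and $b_3v+vb_4=0$.

For $d=0$, relations \eqref{k0} say that $x$ is any matrix of the form $QxQ$, and they give $Qy_0P=Qc_1P$. Then \eqref{k1} becomes $xmP+Qb_5P=0$. It remains to take $x=0$ and $x=Q$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\kappa_1=1$. Then a shift of $u$ removes the terms $b_3v+vb_4$. If $b_3=b_4=0$, then the matrices
\[
\sigma=c_1+c_2+2m,\qquad M_2=c_4+(\kappa_2-1)m,\qquad
M_1=c_5+\kappa_2b_5+m^2+[m,c_1]-m(\sigma+\lambda)
\]
are scalar for all $z$, and
\begin{equation}\label{b5}
b_5'=[b_1,b_5]+b_5\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{k0}, $Pb_4Q=0$, so $b_4$ is scalar. A shift of $u$ in the term $2uv$ then cancels $b_3v+vb_4=(b_3+b_4)v$. Now let $b_3=b_4=0$. The only restriction on $x$ is $xP=0$.

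Let $\cJ$ be the set of power series $X\in\Mat_n[[t]]$ such that $Xv$ has no pole, or equivalently $X(z_0)P=0$. It is a left ideal, and $u\in\cJ$. Define
\[
DX=X'+X(A-v).
\]
By \eqref{ric},
\begin{equation}\label{key}
(Xv)'=(DX)\,v+(Xv)B+XR .
\end{equation}
If $X\in\cJ$, then $DX$ has no pole, and by \eqref{key} neither has $(DX)v$. Thus $D\cJ\subset\cJ$.

We apply $D$ twice. Put $W=uv$, which has no pole. The first equation of the system is
\[
u'=2W-u^2-\lambda u+b_1u+ub_2+b_5,
\]
and therefore
\[
Du=Y+Nu,\qquad\text{where}\quad Y=W+um+b_5,\quad N=b_1-\lambda-\kappa_2u .
\]
Hence $Y\in\cJ$, and so $DY\in\cJ$. Formula \eqref{key} with $X=u$ gives $W'=Yv+NW+WB+uR$, so
\[
DY=NW+WB+uR+u'm+b_5'+YA .
\]
Modulo $\cJ$, we may drop products ending in $u$ and replace a final factor $W$ by $-um-b_5$:
\[
NW+WB\equiv Wc_2-(b_1-\kappa_2u)(um+b_5),\qquad uR\equiv u^2c_4+uc_5,\qquad YA\equiv(W+um+b_5)c_1 .
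\]
Adding $u'm+b_5'$, we obtain
\begin{align*}
DY&\equiv W\sigma+u^2M_2+u\,(c_5+\kappa_2b_5-\lambda m+b_2m+mc_1)+b_5'-b_1b_5+b_5(m+c_1)\\
&=Y\sigma+u^2M_2+uM_1+M_0,\qquad\qquad M_0=b_5'-[b_1,b_5]-b_5\,\eps .
\end{align*}
Since $W(z_0)=xy_0+x_1P$ and $x=xQ$, we have $Y(z_0)=Y(z_0)Q=xy+(xm+b_5)Q$. So the condition $DY\in\cJ$ means that, at $z=z_0$,
\[
\big(xy+(xm+b_5)Q\big)\sigma P+(x^2M_2+xM_1+M_0)P=0 .
\]
Take $x=Q$ and compare $y=0$ with $y=Q$. This gives $Q\sigma P=0$, so the first summand vanishes. Now take $x=\tau Q$ with arbitrary $\tau\in\mathbb C$. We get $QM_2P=QM_1P=M_0P=0$ for all $P$ and $z_0$, which proves the lemma.
\end{proof}

A shift of $u$ does not change $c_3,c_4$, and a shift of $v$ does not change $b_3,b_4$. In each case \eqref{three}, apply these lemmas to the system and to the interchanged system, transposing the latter if $\kappa_2=-1$. As a result, we may assume from now on that
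\begin{equation}\label{norm}
b_3=b_4=c_3=c_4=0 .
\end{equation}

\subsection{Reduction to the scalar case}\label{sec:scalar}

In the next two lemmas the system satisfies the test and \eqref{norm}.

\begin{lemma}\label{lem:tri}
If all the coefficients are upper triangular in some basis, then the matrices $\eps$, $b_5'$, $c_5'$ have a common zero diagonal entry in this basis.
\end{lemma}

\begin{proof}
First let $n=1$. After a translation of $z$, the system takes the cyclically symmetric form
\[
f_i'=f_i\big(f_{i-1}-f_{i+1}+\tfrac12\eps\big)+\theta_i,\qquad
\theta_1=b_5,\quad\theta_2=-c_5,\quad\theta_1+\theta_2+\theta_3=\eps z-2 .
\]
Since $\kappa$ is immaterial here, Lemma \ref{lem:one} applies to all three cyclic permutations, and \eqref{b5} gives $\theta_i'=\eps\theta_i$. The sum of these equations is $\eps=\eps(\eps z-2)$. Hence $\eps=0$ and $\theta_i'=0$.

For general $n$, choose upper triangular residues for the three maximal solutions, with the same non-zero diagonal position $a$. This is possible because at least two of the three orbits contain diagonal pairs with any prescribed non-zero position. Pairs of upper triangular matrices form an $\cL$-invariant subspace, which has an invariant complement by (M1). So whenever $F_k$ is upper triangular, the solvable equation \eqref{rec} has an upper triangular solution. By (M2) and induction, there are upper triangular series \eqref{ser} of all three types for every $z_0$.

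Their $(a,a)$ entries solve the scalar system formed by the $(a,a)$ entries of the coefficients. For $n=1$ the eigenvalues of $\cL$ are $\pm2$, so the existence of these series already implies (M1) and (M2). Thus the scalar system satisfies the test, and the first part of the proof applies to it.
\end{proof}

\begin{lemma}\label{lem:eps}
Let $\eps$ be scalar. Suppose that, for each $z$, the coefficients lie in the unital algebra generated by constant matrices $K$, $s$ and a matrix $g(z)$ such that
\[
[K,s]=-\tfrac12\eps s,\qquad g'=[K,g]+\eps g,\qquad g''=0 .
\]
Then $\eps=0$.
\end{lemma}

\begin{proof}
Suppose $\eps\ne0$, and let $V_\mu$ be the generalized eigenspaces of $K$. Since $(\ad K+\frac12\eps)s=0$ and $(\ad K+\eps)^2g=g''=0$, we have $sV_\mu\subset V_{\mu-\eps/2}$ and $gV_\mu\subset V_{\mu-\eps}$. Order the $V_\mu$ by increasing $\operatorname{Re}(\mu/\eps)$, and make $K$ upper triangular on each of them. Then all the coefficients are upper triangular, and Lemma \ref{lem:tri} gives $\eps=0$, a contradiction.
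\end{proof}

In each case below we \emph{remove $K$} by substituting $e^{zK}ue^{-zK}$ and $e^{zK}ve^{-zK}$ for $u$ and $v$. This deletes the terms $[K,u]$ and $[K,v]$. It replaces any other coefficient $M$ by $e^{-zK}Me^{zK}$, which is the constant $M(0)$ if $M'=[K,M]$.

\subsection{Case $\alpha=\beta=-1$}

Here $\kappa=(0,0,0)$. By Lemma \ref{lem:zero} and the interchange, $m$, $\tilde m$, $b_5$, $c_5$ are scalar. Moving a scalar from $b_1$ to $b_2$ does not change the system, so we may take $m=\tilde m=\frac12\eps$. With $K=c_1$ and $h=b_1-c_1$, the system is
\[
\left\{\begin{array}{lcl}
u'&=&-u^2+uv+vu-(2z-h)u+[K,u]+\frac12\eps u+b_5,\\[2mm]
v'&=&-v^2+vu+uv+v(2z-h)+[K,v]+\frac12\eps v+c_5 .
\end{array}\right.
\]
For $w=v-u-2z+h$ it gives
\begin{gather*}
w'=-w^2-uw-wu-(2z-h)w+[K,w]+\tfrac12\eps w+\theta,\\
\theta=-[K,h]+\tfrac12\eps(2z-h)+c_5-b_5-2 .
\end{gather*}
The pair $(w,-u)$ is obtained from $(u,v)$ by \eqref{cyc} and a shift, and its system has $b_3=b_4=0$. So $\theta$ is scalar by Lemma \ref{lem:zero}. Let $s$ be the traceless part of $h$. Then $[K,s]+\frac12\eps s$ is scalar and traceless, hence zero. Lemma \ref{lem:eps} with $g=0$ gives $\eps=0$, and so $[K,h]=0$.

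All the coefficients now commute, so they are simultaneously triangular. By Lemma \ref{lem:tri}, the scalars $b_5$ and $c_5$ are constant. Removing $K$, we obtain $\PIVn0$.

\subsection{Case $\alpha=0$, $\beta=-2$}

Here $\kappa=(1,-1,0)$. In Lemma \ref{lem:one} we have $M_2=-2m$, so $m$ is scalar. The conditions on $\sigma$ and $M_1$ then say that $c_1+c_2$ and $\gamma=c_5-b_5$ are scalar.

The interchange followed by transposition replaces $(b_1,b_2,c_1,c_2,b_5)$ by $(c_2^T,c_1^T,b_2^T,b_1^T,c_5^T)$. For this system, Lemma \ref{lem:one} shows that $b_1+b_2$ is scalar and $c_5'=[c_5,c_2]+\eps c_5$.

Thus $\eps$ is scalar, the matrices $b_1$, $-b_2$, $-c_2$ differ from $K=c_1$ by scalars, and
\[
b_5'=[K,b_5]+\eps b_5,\qquad \gamma'=\eps\gamma .
\]
Lemma \ref{lem:eps} with $s=0$ and $g=b_5$ gives $\eps=0$. So $\gamma$ is constant, and the system is
\[
\left\{\begin{array}{lcl}
u'&=&-u^2+2uv-(2z+c_1+c_2)u+[K,u]+b_5,\\[2mm]
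v'&=&-v^2+2uv+(2z+c_1+c_2)v+[K,v]+b_5+\gamma .
\end{array}\right.
\]
Removing $K$ and translating $z$, we obtain $\PIVn1$.

\subsection{Case $\alpha=\beta=0$}

Here $\kappa=(1,1,-2)$, and Lemma \ref{lem:one} applies both to the system and to the interchanged one. So $\sigma=c_1+c_2+2m$ and $\tilde\sigma=b_1+b_2+2\tilde m$ are scalar. Since $\sigma+\tilde\sigma=3\eps$, the matrix $\eps$ is scalar too.

By moving a scalar from $b_1$ to $b_2$, make $s=\frac12\eps-m$ traceless. A translation of $z$ adds opposite scalars to $b_1$ and $c_2$, and we use it to make $\sigma=\tilde\sigma=\frac32\eps$. With $K=c_1$, we then have
\[
m=\tfrac12\eps-s,\quad \tilde m=\tfrac12\eps+s,\quad
b_1=K-s,\quad b_2=\tfrac12\eps-K-s,\quad c_2=\tfrac12\eps-K+2s .
\]
Up to scalars, the matrices $M_1$ of the two systems are
\[
b_5+c_5+s^2+2zs\pm\big([K,s]+\tfrac12\eps s\big).
\]
Both are scalar, and the matrix in parentheses is traceless. Writing $g=-c_5$, we conclude that
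\[
[K,s]=-\tfrac12\eps s,\qquad b_5=g-s^2-2zs+\delta(z),
\]
where $\delta$ is scalar. The two relations \eqref{b5} are
\[
b_5'=[K-s,\,b_5]+\eps b_5,\qquad g'=[K,g]+\eps g .
\]
Lemma \ref{lem:eps} gives $\eps=0$, so $[K,s]=0$. The difference of the last two equations is now $\delta'-2s=[g,s]$. Taking the trace, we find $\delta'=0$, and hence $[g,s]=-2s$.

Remove $K$ and put $U=u+s$, $h_1=2s$, $h_2=g(0)$. Then $[h_2,h_1]=-2h_1$ and
\[
\left\{\begin{array}{lcl}
U'&=&-U^2+2Uv-2zU-h_1v+h_2+\delta,\\[2mm]
v'&=&-v^2+2vU+2zv-h_2 .
\end{array}\right.
\]
Finally, apply the second map \eqref{cyc}, that is, put $\hat u=-v$ and $\hat v=U-v+2z$. We get
\[
\hat u'=-\hat u^2+2\hat u\hat v-2z\hat u+h_2,\qquad
U'=-(\hat v-\hat u-2z)(\hat v+\hat u)+h_1\hat u+h_2+\delta,
\]
and therefore
\[
\hat v'=U'+\hat u'+2=-\hat v^2+3\hat u\hat v-\hat v\hat u+2z\hat v+h_1\hat u+2h_2+\delta+2 .
\]
This is $\PIVn2$ with $\gamma=\delta+2$, and Theorem \ref{main} is proved. \qed

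\begin{remark}
In the last two cases the solution of type $3$ enters only through Lemma {\rm\ref{lem:tri}}, but this step cannot be omitted. For any number $\eps\ne0$, the system
\[
u'=-u^2+2uv-2zu+\eps u,\qquad v'=-v^2+2vu+2zv
\]
obeys all the relations of Lemma {\rm\ref{lem:one}} for types $1$ and $2$. Yet it fails the test by Lemma {\rm\ref{lem:tri}}. The same is true with $2uv$ in place of $2vu$.
\end{remark}

\end{document}
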